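\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\IM}{\mathrm{Im}}
\newcommand{\iso}{\mathrm{Iso}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\dom}{\mathrm{dom}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Third order open mapping by rescaling]{A short proof of the third order open mapping theorems, with an application to the end-point map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the third order open mapping theorems of Boarotto, Monti and Palmurella for maps from a Banach space into a finite dimensional manifold. One rescaling settles both the corank-one case and the case of arbitrary corank, using only Taylor's formula and Brouwer's fixed point theorem. It also gives the optimal rate of openness. We then recover, without chronological calculus, the third order necessary conditions for strictly singular length-minimizers.
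\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A length-minimizing curve in a sub-Riemannian manifold can be a critical point of the end-point map \cite{Mon94}, and this is the source of several difficult problems of the theory, see \cite{Mon02}. Necessary conditions for the minimality of such a curve come from open mapping theorems at critical points. The second order theory is due to Agrachev and Sarychev \cite{AS96}, see also \cite[Chapter 20]{AS04}. Boarotto, Monti and Palmurella carried it to the third order in \cite{BMP}. In this paper we give a short proof of their main result.

The result concerns a smooth map $F$ from a Banach space into a manifold, its intrinsic Hessian $\mc D_0^2F$ and its intrinsic third differential $\mc D_0^3F$. These maps, the set $\iso(\mc D_0^2F)$ of isotropic vectors and the notion of $w_0$-regular zero are recalled in Definitions~\ref{defi:diff} and~\ref{defi:reg}. We call $F$ \emph{open at the origin} if it maps every neighborhood of $0$ onto a neighborhood of $F(0)$.

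\begin{thm}[{\cite[Theorem 1.1]{BMP}}]\label{thm:open}
Let $U$ be an open neighborhood of $0$ in a Banach space $X$, let $M$ be a finite dimensional manifold, and let $0$ be a critical point of corank $h\geq1$ of a smooth map $F:U\to M$. Each of the following conditions implies that $F$ is open at the origin:
\begin{itemize}
\item[(i)] $h=1$ and $\mc D_0^3F(v)\neq0$ for some $v\in\dom(\mc D_0^3F)$;
\item[(ii)] $\mc D_0^3F$ has a $w_0$-regular zero $v_0\in\dom(\mc D_0^3F)$ for some $w_0\in\iso(\mc D_0^2F)$.
\end{itemize}
\end{thm}

In \cite{BMP} the two statements have separate proofs. In each of them $F$ is composed with a perturbation that is polynomial in a parameter $\epsilon$, and the unwanted terms of the expansion are cancelled one at a time by correcting vectors. Point (i) takes an expansion of order $9$, two correcting vectors and Brouwer's theorem. Point (ii) takes an expansion of order $19$, ten families of correcting vectors and the implicit function theorem. Boarotto, Monti and Socionovo later proved an open mapping theorem of any order $n$, which contains point (i), see \cite[Theorem 1.2]{BMS}. There the correcting vectors are built into the domain of the $n$th differential, so they still have to be found when the theorem is applied.

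The proof in Section~\ref{sec:open} has no correcting vectors. We evaluate $F$ at
\[
\epsilon^4v+\epsilon^6w+\epsilon^7x,\qquad v\in\dom(\mc D_0^3F),\quad w\in\ker(d_0F),\quad x\in X,
\]
and we divide the component along $\IM(d_0F)$ by $\epsilon^7$ and the other component by $\epsilon^{12}$. As $\epsilon\to0$ the unwanted terms disappear, and the limit is the decoupled map
\begin{equation}\label{eq:limit}
(x,w,v)\mapsto\Big(d_0F(x),\ \tfrac12\mc D_0^2F(w)+\tfrac16\mc D_0^3F(v)\Big).
\end{equation}
Conditions (i) and (ii) are two ways of inverting its second component, and one application of Brouwer's theorem finishes the proof. We also obtain that the image of a ball of radius $\rho$ contains a ball of radius $\kappa\rho^3$.

Comparing a map with a weighted homogeneous model is a known method. It is the basis of Sussmann's open mapping theorems \cite{Sus}, which include a third order precursor of point (ii). Different degrees for different components of the target appear in Arutyunov's $\lambda$-truncations \cite{Aru}, and \eqref{eq:limit} can be regarded as a truncation of this kind. They also appear in the recent work of Roubal \cite{Rou}, who uses a single weight in the source and notes that his condition differs from (ii). The fixed point argument is standard and is the one used for point (i) in \cite{BMP}. Assuming that the leading term can be continuously inverted is an idea present in \cite{BMS}. Our contribution is the choice of weights leading to \eqref{eq:limit}, which removes the corrections and merges the two cases. No result of these papers is used in our proofs.

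The application of Theorem~\ref{thm:open} to sub-Riemannian geometry can be shortened as well. Let $(M,\Delta,g)$ be a sub-Riemannian manifold, and let $f_1,\dots,f_k$ be an orthonormal frame of $\Delta$. For $q\in M$ and a control $u\in L^1([0,1];\R^k)$ we set $F_q(u)=\gamma(1)$, where
\[
\dot\gamma=\sum_{i=1}^ku_if_i(\gamma)\quad\text{a.e.~on }[0,1],\qquad\gamma(0)=q.
\]
The length of $\gamma$ is $J(u)=\|u\|_{L^1}$, and the end-point map is $F=F_{\gamma(0)}$. The corank of $\gamma$ is the codimension of $\IM(d_uF)$. Adjoint curves and strict singularity are recalled in Sections~\ref{sec:end} and~\ref{sec:nec}.

\begin{thm}[{\cite[Theorem 1.2]{BMP}}]\label{thm:goh}
Let $\gamma:[0,1]\to M$ be a curve with control $u$, and suppose that:
\begin{itemize}
\item[(i)] $\gamma$ is length-minimizing, strictly singular, and has corank $1$;
\item[(ii)] $\dom(\mc D_u^3F)$ has finite codimension in $\ker(d_uF)$.
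\end{itemize}
Then for every adjoint curve $\lambda$ we have
\begin{equation}\label{eq:goh}
\big\langle\lambda(t),[f_i,[f_j,f_\ell]](\gamma(t))\big\rangle=0,\qquad t\in[0,1],\quad i,j,\ell=1,\dots,k.
\end{equation}
\end{thm}

The conclusion in \cite{BMP} is that the sum of two terms of this type vanishes, and it follows at once from \eqref{eq:goh}. The form \eqref{eq:goh} is the one of \cite{BMS}. As in those papers, we concentrate the variations of the control near a given time. In place of a general formula for the third differential, in Section~\ref{sec:end} we compute it only on concatenations of commutators of flows, where in the limit it is a sum of cubes. A dimension count in Section~\ref{sec:nec} then proves Theorem~\ref{thm:goh}. These two sections play no role in the proof of Theorem~\ref{thm:open}.

\section{Third order open mapping by rescaling}\label{sec:open}

\subsection{Intrinsic differentials}
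Let $F:U\to M$ be as in Theorem~\ref{thm:open}. We fix a chart centered at $F(0)$ and shrink $U$, so that $F:U\to\R^m$ and $F(0)=0$. We write $d_0^jF$ for the $j$th differential at $0$, a bounded symmetric $j$-linear map, and we abbreviate $d_0^jF(v)=d_0^jF(v,\dots,v)$. The closed ball of radius $r$ centered at $0\in\R^m$ is denoted by $B_r$.

Let $Y_1=\IM(d_0F)$, and identify $\coker(d_0F)=\R^m/Y_1$ with the orthogonal complement $Y_2$ of $Y_1$. The corank is $h=\dim(Y_2)$. In the splitting $\R^m=Y_1\oplus Y_2$ we have
\[
F=(F_1,F_2),\qquad d_0F_1=d_0F,\qquad d_0F_2=0.
\]
With this notation, the definitions of \cite{BMP} read as follows.

\begin{defi}\label{defi:diff}
The \emph{intrinsic Hessian} $\mc D_0^2F$ is the restriction of $d_0^2F_2$ to $K:=\ker(d_0F)$. The \emph{intrinsic third differential} $\mc D_0^3F$ is the restriction of $d_0^3F_2$ to the subspace
\[
D:=\dom(\mc D_0^3F)=\{v\in K\mid d_0^2F_2(v,x)=0\text{ for all }x\in X\}.
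\]
\end{defi}

\begin{defi}\label{defi:reg}
Let $\iso(\mc D_0^2F)=\{w\in K\mid\mc D_0^2F(w)=0\}$. For $w_0\in\iso(\mc D_0^2F)$, a vector $v_0\in D$ is a \emph{$w_0$-regular zero} of $\mc D_0^3F$ if $\mc D_0^3F(v_0)=0$ and $\mc D_0^3F(v_0,v_0,\cdot)$ maps $D$ onto the quotient $Y_2/\mc D_0^2F(w_0,K)$, that is,
\begin{equation}\label{eq:reg}
\mc D_0^2F(w_0,K)+\mc D_0^3F(v_0,v_0,D)=Y_2.
\end{equation}
\end{defi}

These notions do not depend on the chart. We shall not need this fact, since the proof works in any chart where the assumptions hold.

\subsection{The rescaling argument}
We combine the two differentials in the map
\[
Q:K\times D\to Y_2,\qquad Q(w,v)=\tfrac12\mc D_0^2F(w)+\tfrac16\mc D_0^3F(v).
\]
In the next statement, $\sigma(0)$ need not be $0$.

\begin{prop}\label{prop:main}
Suppose that there is a continuous map $\sigma:Y_2\to K\times D$ such that $Q(\sigma(y))=y+o(|y|)$ as $y\to0$. Then there is $\kappa>0$ such that $F(\{\|x\|\le\rho\})\supset B_{\kappa\rho^3}$ for all small $\rho>0$. In particular, $F$ is open at the origin.
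\end{prop}

\begin{proof}
Let $R:Y_1\to X$ be a linear right inverse of $d_0F$. Fix $r>0$ such that $|Q(\sigma(y_2))-y_2|\le r/2$ whenever $|y_2|\le r$. For $y=(y_1,y_2)\in B_r$ and small $\epsilon\in(0,1)$, we define
\[
\phi=\phi_\epsilon(y)=\epsilon^4v+\epsilon^6w+\epsilon^7x,\qquad\text{where } x=Ry_1\text{ and }(w,v)=\sigma(y_2).
\]
The vectors $v,w,x$ stay bounded because $B_r$ is compact. Thus $\|\phi\|\le C\epsilon^4$ for some $C>0$, and the remainders below are uniform in $y$.

Since $v,w\in K$, we have $d_0F(\phi)=\epsilon^7y_1$. Since $v\in D$, we have $d_0^2F_2(\phi)=d_0^2F_2(\epsilon^6w+\epsilon^7x)$. Taylor's formula therefore gives
\begin{align*}
F_1(\phi)&=d_0F(\phi)+O(\|\phi\|^2)=\epsilon^7y_1+O(\epsilon^8),\\
F_2(\phi)&=\tfrac12d_0^2F_2(\epsilon^6w+\epsilon^7x)+\tfrac16d_0^3F_2(\phi)+O(\|\phi\|^4)=\epsilon^{12}Q(w,v)+O(\epsilon^{13}).
\end{align*}
Hence, for all small $\epsilon$, the continuous map
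\[
\Psi_\epsilon:B_r\to\R^m,\qquad\Psi_\epsilon(y)=\big(\epsilon^{-7}F_1(\phi_\epsilon(y)),\ \epsilon^{-12}F_2(\phi_\epsilon(y))\big),
\]
satisfies $|\Psi_\epsilon(y)-y|\le r/2+O(\epsilon)\le3r/4$. For any $\xi\in B_{r/4}$, the map $y\mapsto\xi+y-\Psi_\epsilon(y)$ then sends $B_r$ into itself. By Brouwer's theorem it has a fixed point $y$, and $\Psi_\epsilon(y)=\xi$. It follows that
\[
F(\{\|x\|\le C\epsilon^4\})\supset\{(\epsilon^7\xi_1,\epsilon^{12}\xi_2)\mid\xi\in B_{r/4}\}\supset B_{\epsilon^{12}r/4}.
\]
This is the claim, with $\rho=C\epsilon^4$ and $\kappa=r/(4C^3)$.
\end{proof}

\subsection{Critical points of corank one and of arbitrary corank}
By Proposition~\ref{prop:main}, in each case we only have to exhibit the map $\sigma$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:open} - (i)}]
We identify $Y_2=\R$ and set $a=\frac16\mc D_0^3F(v)\neq0$. The map $\sigma(y)=(0,\sqrt[3]{y/a}\,v)$ is continuous and $Q(\sigma(y))=y$.
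\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:open} - (ii)}]
We have $Q(w_0,v_0)=0$. The differential of $Q$ at $(w_0,v_0)$ is
\[
(w,v)\mapsto\mc D_0^2F(w_0,w)+\tfrac12\mc D_0^3F(v_0,v_0,v).
\]
By \eqref{eq:reg} it is surjective, so it has a linear right inverse $S:Y_2\to K\times D$. The affine map $\sigma(y)=(w_0,v_0)+Sy$ is continuous, because $Y_2$ is finite dimensional, and $Q(\sigma(y))=y+O(|y|^2)$.
\end{proof}

\begin{remark}
The weights $4$ and $6$ put the cubic term in $v$ and the quadratic term in $w$ at the same order $12$. The weight of $x$ is chosen strictly between $6$ and $8$. As it is less than $8$, the term $d_0F(x)$ dominates all the nonlinear terms of $F_1$, so none of them has to be cancelled. As it is greater than $6$, the vector $x$ does not affect the leading term of $F_2$.
\end{remark}

\begin{remark}
The exponent $3$ in Proposition~\ref{prop:main} is optimal under either assumption of Theorem~\ref{thm:open}. For (i) take $F(x)=x^3$, and for (ii) take $F(x_1,x_2)=x_1^3-x_2^3$ with $w_0=0$ and $v_0=(1,1)$. The proposition also applies to maps that satisfy neither (i) nor (ii), such as $F(x_1,x_2)=(x_1^3,x_2^3)$.
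\end{remark}

\section{Third order analysis of the end-point map along commutators}\label{sec:end}

From now on $F$ is the end-point map and $L^p=L^p([0,1];\R^k)$. We use two classical facts.
\begin{itemize}
\item[(a)] The map $(q,u)\mapsto F_q(u)$ is defined and smooth on an open subset of $M\times L^1$. This is the smooth dependence of the solutions of a differential equation on the data.
\item[(b)] Let $e^{rf}$ denote the flow of a vector field $f$, and let $[\varphi,\psi]=\psi^{-1}\circ\varphi^{-1}\circ\psi\circ\varphi$ for local diffeomorphisms $\varphi,\psi$. Set $\Phi_r=[e^{rf_i},[e^{rf_j},e^{rf_\ell}]]$ and $Z=[f_i,[f_j,f_\ell]]$. Then, in coordinates and locally uniformly in $p$, we have $\Phi_r(p)=p+r^3Z(p)+O(r^4)$ as $r\to0$, see \cite{MM}.
\end{itemize}

Let $\gamma$ be a curve with control $u$, and let $P_t^1$ be the flow of $\sum_iu_if_i$ from time $t$ to time $1$. An \emph{adjoint curve} is a curve $\lambda(t)=(P_t^1)^*\lambda_1\in T^*_{\gamma(t)}M$, where $\lambda_1\in T^*_{\gamma(1)}M$ annihilates $\IM(d_uF)$. The differentials of $F$ at $u$ are computed in a fixed chart centered at $\gamma(1)$.

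\begin{lemma}\label{lem:cubes}
Let $\lambda$ be an adjoint curve, $\bar t\in[0,1)$, $\beta=\langle\lambda(\bar t),Z(\gamma(\bar t))\rangle$ and $n\in\N$. There exist linear maps $V_s:\R^n\to L^\infty$, for $0<s\le1-\bar t$, such that
\[
\lim_{s\to0}\big\langle\lambda_1,d_u^3F(V_sc)\big\rangle=6\beta\,(c_1^3+\dots+c_n^3),
\]
locally uniformly in $c\in\R^n$.
\end{lemma}

\begin{proof}
Let $q=\gamma(\bar t)$. The map $\Phi_r$ is a composition of ten flows of the fields $f_i,f_j,f_\ell$, each for a time $\pm r$. We divide $[0,1]$ into $10n$ equal intervals and run one flow on each of them with a constant control. This gives a linear map $V:\R^n\to L^\infty$ such that, for small $c$,
\begin{equation}\label{eq:loops}
F_q(Vc)=\Phi_{c_n}\circ\dots\circ\Phi_{c_1}(q)=q+(c_1^3+\dots+c_n^3)Z(q)+O(|c|^4),
\end{equation}
where the last identity follows from (b).

We define $(V_sc)(t)=s^{-1}(Vc)((t-\bar t)/s)$ for $t\in[\bar t,\bar t+s]$, and $(V_sc)(t)=0$ otherwise. Rescaling $[\bar t,\bar t+s]$ to $[0,1]$, we find
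\[
F(u+V_sc)=H(y_s,z_s,c),\qquad\text{where }H(y,z,c):=F_{F_q(y+Vc)}(z),
\]
with $y_s(\tau)=s\,u(\bar t+s\tau)$ and $z_s=u\,\mathbf 1_{[\bar t+s,1]}$. As $s\to0$, we have $y_s\to0$ and $z_s\to z_0=u\,\mathbf 1_{[\bar t,1]}$ in $L^1$. By (a), $H$ is smooth near $(0,z_0,0)$. So the third differential at $c=0$ of $c\mapsto F(u+V_sc)$ converges to that of
\[
H(0,z_0,c)=P_{\bar t}^1(F_q(Vc))=(c_1^3+\dots+c_n^3)\,d_qP_{\bar t}^1(Z(q))+O(|c|^4).
\]
Here we used \eqref{eq:loops}. Pairing with $\lambda_1$ proves the lemma.
\end{proof}

\section{Third order conditions for strictly singular length-minimizers}\label{sec:nec}

Following \cite{BMP}, a curve with control $u$ is \emph{strictly singular} if $u$ is a critical point of the extended map $(F,J)$ and every covector $(\lambda_1,\lambda_0)$ annihilating the image of $(d_uF,d_uJ)$ has $\lambda_0=0$. The definition presupposes that $J$ is G\^ateaux differentiable at $u$. This means that $u\neq0$ a.e., and then $d_uJ(v)=\int_0^1\langle u,v\rangle/|u|\,dt$.

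We need an elementary fact about sums of cubes.

\begin{lemma}\label{lem:dim}
If $c_1^3+\dots+c_n^3$ vanishes on a linear subspace $E\subset\R^n$, then $\dim(E)\le n/2$.
\end{lemma}

\begin{proof}
Let $d=\dim(E)$. After permuting the coordinates, $E$ has a basis $b^1,\dots,b^d$ with $b^\mu_\alpha=\delta_{\mu\alpha}$ for $\alpha\le d$. By polarization, $\sum_\alpha(b^\mu_\alpha)^2c_\alpha=0$ for all $c\in E$. So the coordinatewise squares of $b^1,\dots,b^d$ belong to $E^\perp$. Their first $d$ coordinates show that they are linearly independent, whence $d\le n-d$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:goh}}]
We may assume that $\lambda_1\neq0$. We may also assume that $|u|$ is a positive constant. Indeed, as $u\neq0$ a.e., the function $\theta(t)=J(u)^{-1}\int_0^t|u|\,d\tau$ is a homeomorphism of $[0,1]$, absolutely continuous together with its inverse. The map $v\mapsto(v\circ\theta)\dot\theta$ is a linear isometry of $L^1$ onto itself. It leaves $F$ and $J$ unchanged, and it sends a control of constant norm to $u$. Thus the assumptions and the conclusion are invariant under this reparametrization.

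Now the map $G(v)=(F(u+v),J(u+v))$ is smooth near $0\in L^\infty$. It is not open at $0$, because $\gamma$ is length-minimizing. Since $L^\infty$ is dense in $L^1$, the image of $d_0G$ is that of $(d_uF,d_uJ)$. By assumption (i), its annihilator is the line spanned by $(\lambda_1,0)$. Hence $G$ has corank one at $0$, and $\dom(\mc D_0^3G)$ contains
\[
W=L^\infty\cap\dom(\mc D_u^3F)\cap\ker(d_uJ).
\]
By Theorem~\ref{thm:open} - (i), we deduce that
\begin{equation}\label{eq:vanish}
\big\langle\lambda_1,d_u^3F(v)\big\rangle=0\qquad\text{for all }v\in W.
\end{equation}
By assumption (ii), $W$ has finite codimension $N$ in $L^\infty$.

Fix $\bar t\in[0,1)$ and $i,j,\ell$, and apply Lemma~\ref{lem:cubes} with $n=2N+1$. For every $s$, the space $V_s^{-1}(W)\subset\R^n$ has codimension at most $N$, so it contains $N+1$ orthonormal vectors. Along a sequence $s\to0$, these vectors converge to an orthonormal basis of a subspace $E$ with $\dim(E)=N+1>n/2$. Passing to the limit in \eqref{eq:vanish}, we get $\beta(c_1^3+\dots+c_n^3)=0$ for all $c\in E$. Then $\beta=0$ by Lemma~\ref{lem:dim}. This proves \eqref{eq:goh} for $t<1$, and the case $t=1$ follows by continuity.
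\end{proof}

\begin{thebibliography}{99}

\bibitem{AS04} A.~A. Agrachev and Y.~L. Sachkov.
\emph{Control Theory from the Geometric Viewpoint}.
Encyclopaedia Math. Sci. 87, Springer, Berlin, 2004.

\bibitem{AS96} A.~A. Agrachev and A.~V. Sarychev.
Abnormal sub-Riemannian geodesics: Morse index and rigidity.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13(6):635--690, 1996.

\bibitem{Aru} A.~V. Arutyunov.
Existence of real solutions of nonlinear equations without a priori normality assumptions.
\emph{Mat. Zametki}, 109(1):3--18, 2021.

\bibitem{BMP} F.~Boarotto, R.~Monti, and F.~Palmurella.
Third order open mapping theorems and applications to the end-point map.
\emph{Nonlinearity}, 33(9):4539--4567, 2020. arXiv:1907.11016.

\bibitem{BMS} F.~Boarotto, R.~Monti, and A.~Socionovo.
Higher order Goh conditions for singular extremals of corank 1.
\emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2202.00300.

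\bibitem{MM} M.~Mauhart and P.~W. Michor.
Commutators of flows and fields.
\emph{Arch. Math. (Brno)}, 28(3--4):229--236, 1992.

\bibitem{Mon94} R.~Montgomery.
Abnormal minimizers.
\emph{SIAM J. Control Optim.}, 32(6):1605--1620, 1994.

\bibitem{Mon02} R.~Montgomery.
\emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}.
Math. Surveys Monogr. 91, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{Rou} T.~Roubal.
Anisotropic higher-order semiregularity of degenerate generalized equations.
Preprint, arXiv:2607.29114, 2026.

\bibitem{Sus} H.~J. Sussmann.
High-order open mapping theorems.
In \emph{Directions in Mathematical Systems Theory and Optimization}, Lect. Notes Control Inf. Sci. 286, pages 293--316. Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
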